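\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[1]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\sP}{\mathsf{P}}

\begin{document}
\title[Asymptotics of intersection numbers in all genera]{On the asymptotics of psi-class\\ intersection numbers in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the psi-class intersection numbers on $\Mgn$ that does not require the genus to be large. It holds for all $g\ge2$, all $n$ and all exponents, with relative error $O(\min\{g^{-2},(gD)^{-1/2}\})$, where $D$ is comparable with $2g-2+n$ once the exponents equal to~$1$ are removed. For $g=o(D^{1/3})$ the formula reduces to a moment of a functional of a random tree, and this range is sharp. We also describe all limits in fixed genus.
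\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statements of the results}\label{s1}

Let $\Mgn$ be the moduli space of stable curves of genus $g$ with $n\ge1$ marked points, and let $\psi_1,\dots,\psi_n$ be its cotangent line classes. For $\dd=(d_1,\dots,d_n)\in\ZZ_{\ge0}^n$ with $|\dd|:=\sum d_i=3g-3+n$, put
\[
\langle\tau_\dd\rangle:=\int_{\Mgn}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\]
These numbers are positive. By the Witten--Kontsevich theorem \cite{W,K} they are governed by the KdV hierarchy together with the string and dilaton equations, or equivalently by the DVV relation \cite{DVV}. We write $p_j=p_j(\dd)$ for the multiplicity of $j$ in $\dd$, and call $\dd$ \emph{primitive} if $p_0=p_1=0$. In genus $0$ and $1$ there are classical closed formulae (see e.g.\ \cite{EL}), so we assume $g\ge2$ unless stated otherwise.

Delecroix, Goujard, Zograf and Zorich \cite{DGZZ} conjectured that
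\begin{equation}\label{DGZZ}
\frac{24^g\,g!\,\prod_i(2d_i+1)!!}{(6g+2n-5)!!}\,\langle\tau_\dd\rangle\longrightarrow1\qquad(g\to\infty)
\end{equation}
uniformly in $\dd$ for $n=O(\log g)$. The case of fixed $n,d_1,\dots,d_{n-1}$ had been settled by Liu and Xu \cite{LX14}. Aggarwal \cite{A} proved \eqref{DGZZ} for $n=o(\sqrt g)$. Guo and Yang \cite{GY} found a second proof for $n=O(\log g)$ and conjectured the form of the higher corrections for fixed $n$, which was established by Eynard et al.\ \cite{EGGGL}. The strongest uniform result that we know of is due to Guo, Yang and Zagier. It is stated in terms of
\begin{equation}\label{defC}
C(\dd):=\frac{4^g\prod_i(2d_i+1)!!}{3^{2g-2+n}\,(2g-3+n)!}\,\langle\tau_\dd\rangle .
\end{equation}

\smallskip
\noindent{\bf Theorem A} (\cite[Theorem 1]{GYZ}). {\it Uniformly for $g,n\ge1$ and $\dd\in\ZZ_{\ge1}^n$, one has $C(\dd)=1/\pi+O(1/g)$.}
\smallskip

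For tuples containing zeros, \cite[Theorem 2]{GYZ} approximates $C(\dd)$ with an additive error $O(g^{-1/2})$. This does not determine the size of $C(\dd)$ when there are many zeros, because $C(\dd)$ may then tend to~$0$. Moreover, all of the results above require $g\to\infty$. The purpose of this paper is to remove that hypothesis, while keeping a relative error that is uniform in $n$ and $\dd$.

Put
\begin{equation}\label{defD}
D:=3g-3+p_0=\sum_{d_i\ge2}(d_i-1),\qquad x_i:=\sqrt{d_i(d_i-1)},
\end{equation}
and write $x=(x_1,\dots,x_n)$, $s=\sum x_i$, $\sigma=(\sum x_i^2)^{1/2}$. We use the normalization
\begin{equation}\label{defPsi}
\Psi(\dd):=\frac{d_1!\cdots d_n!}{(2g-3+n)!}\,\langle\tau_\dd\rangle .
\end{equation}
By the dilaton equation, $\Psi(\dd)$ does not change when an exponent $1$ is deleted. If $p_1=0$ then $\frac23D\le 2g-2+n\le 2D$, and only finitely many such tuples have a given $D$. So $D\to\infty$ is the weakest hypothesis under which one can ask for asymptotics.

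Our formula has two ingredients. The first is probabilistic. Delete the zero entries of $x$ and call the others $x_1,\dots,x_m$. Choose a tree $T$ on $\{1,\dots,m\}$ with probability $s^{2-m}\prod_i x_i^{\deg_T(i)-1}$; these numbers add up to $1$ by Cayley's formula. Give the edges of $T$ independent uniform labels in $[0,1]$, and let $\Pi_t$ be the set of components of the forest formed by the edges with label at most~$t$. Define
\begin{equation}\label{defY}
Y_x:=\frac1{12s^2}\int_0^1 t\sum_{L\in\Pi_t}\Bigl(\sum_{i\in L}x_i\Bigr)^3dt,
\qquad \Phi_g(x):=\frac{\EE\,[Y_x^{\,g}]}{g!}.
\end{equation}
This makes sense for every nonzero $x\in\RR_{\ge0}^n$, and $\Phi_g$ is homogeneous of degree~$g$. It is a normalized $n$-point function: we show in Appendix~\ref{app} that, for $g\ge1$,
\begin{equation}\label{tree}
\sum_{|\dd|=3g-3+n}\langle\tau_\dd\rangle\,x_1^{d_1}\cdots x_n^{d_n}=s^{2g-3+n}\,\Phi_g(x).
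\end{equation}

The second ingredient is elementary. For $\kk\in\ZZ_{\ge0}^n$ let $S=\{i: k_i\geq1\}$, $\ell=|S|$, $X=2g-2+\ell$, and let $q$ be the number of entries equal to $1$. For $u>0$ put
\begin{align}
a_\kk(u)&:=\mathbf 1_{u<1}\;u^{X-2}\prod_{i\in S}d_i(d_i-1)\cdots(d_i-k_i)\prod_{i\notin S}(1-u+ud_i),\label{defa}\\
b_\kk(u)&:=e^{-su}\,u^{X-2}\prod_{i\in S}x_i^{k_i+1}\prod_{i\notin S}(1+ux_i),\label{defb}\\
\omega(\kk)&:=\frac{3^X(X-1)}{4^g\,\pi\prod_{i\in S}(2k_i+3)!!}\Bigl(1-\frac{17}{18X}-\frac{5q}{18X^2}\Bigr),\label{defomega}
\end{align}
and define the positive numbers
\[
A(\dd):=\sum_{|\kk|=3g-3}\omega(\kk)\int_0^\infty a_\kk(u)\,du,\qquad
B(\dd):=\sum_{|\kk|=3g-3}\omega(\kk)\int_0^\infty b_\kk(u)\,du .
\]
Once $\ell$ and $q$ are fixed, the integrands factor over $i$. So each of $A$ and $B$ is a sum of $O(g^2)$ integrals of coefficients of an explicit product.

From now on, the constants implied by $O(\cdot)$ are absolute. Our main result is the following.

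\begin{thm}\label{thm1}
For all $g\ge2$, $n\ge1$ and $\dd\in\ZZ_{\ge0}^n$ with $|\dd|=3g-3+n$,
\begin{equation}\label{main}
\Psi(\dd)=\frac{A(\dd)}{B(\dd)}\,\Phi_g(x)\,
\Bigl(1+O\Bigl(\min\Bigl\{\frac1{g^2},\frac1{\sqrt{gD}}\Bigr\}\Bigr)\Bigr),
\end{equation}
and $\Phi_g(x)/B(\dd)=1+O(g^{-2})$. The power $D^{-1/2}$ in \eqref{main} cannot be improved, even for $g=2$.
\end{thm}
\noindent We prove this in Section~\ref{s2}.

Thus the relative error in \eqref{main} tends to $0$ as $D\to\infty$, however the genus and the exponents behave. For large genus the theorem gives $\Psi=A\,(1+O(g^{-2}))$, with no restriction on the number of zeros. For primitive $\dd$ only one $\kk$ contributes to $A$, and this estimate sharpens Theorem~A, from which \eqref{DGZZ} follows by the string equation (see \cite{GYZ}).

At the other end of the range the factor $A/B$ can be dropped. The next theorem is a counterpart, for many marked points, of Aggarwal's theorem for $n=o(\sqrt g)$.

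\begin{thm}\label{thm2}
If $144g^3\le D$, then
\begin{equation}\label{inner}
\langle\tau_\dd\rangle=\frac{(2g-3+n)!}{g!\;d_1!\cdots d_n!}\;\EE\,[Y_x^{\,g}]\;
\Bigl(1+O\Bigl(\frac{g^{3/2}}{\sqrt D}\Bigr)\Bigr).
\end{equation}
In particular $\Psi(\dd)\sim\Phi_g(x)$ uniformly in $\dd$ for $g=o(D^{1/3})$. This range is sharp: if $\dd=(0^{D-3g+3},2^D)$, $D\to\infty$ and $g^3/D\to\lambda\in(0,\infty)$, then
\begin{equation}\label{threshold}
\Psi(\dd)/\Phi_g(x)\longrightarrow \exp\bigl(\sqrt{5\lambda}/21\bigr).
\end{equation}
\end{thm}

In fixed genus we can describe every limit. Let
\[
\nabla:=\Bigl\{\theta=(\theta_1\ge\theta_2\ge\dots\ge0):\ \sum\theta_i^2\le1\Bigr\},
\]
which is compact for the topology of coordinatewise convergence. The finitely supported $\theta$ with $\sum\theta_i^2=1$ form a dense subset $\nabla_0$. Let $\theta(\dd)\in\nabla_0$ be the decreasing rearrangement of $x/\sigma$, and put
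\begin{equation}\label{kappa}
\kappa_g:=\frac{2^{3-5g/2}\sqrt\pi}{\Gamma\bigl(\frac{5g-5}2\bigr)}\,
\frac{\langle\tau_2^{3g-3}\rangle}{(3g-3)!}.
\end{equation}
Up to elementary factors, the $\kappa_g$ are the coefficients of a formal solution of the Painlev\'e~I equation \cite{IZ}.

\begin{thm}\label{thm3}
Fix $g\ge2$. The restriction of $\Phi_g$ to $\nabla_0$ extends to a continuous function $\varphi_g$ on $\nabla$, and
\[
\Psi(\dd)\sim\sigma^g\,\varphi_g(\theta(\dd))\qquad(D\to\infty)
\]
uniformly in $\dd$. The limit points of $\Psi(\dd)/\sigma^g$ as $D\to\infty$ form the interval $\varphi_g(\nabla)$. This interval has left endpoint $\varphi_g(1,0,0,\dots)=1/(24^gg!)$ and contains $\varphi_g(0)=\kappa_g$.
\end{thm}

When no exponent dominates, Painlev\'e~I is therefore the only non-elementary ingredient, in any genus.

\begin{cor}\label{cor1}
Along any sequence of tuples with $\max_id_i/\sigma\to0$, whether or not the genus is bounded,
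\[
\Psi(\dd)\sim\frac{9g-9}{9g-11}\;\pi\,C(2^{3g-3})\,A(\dd).
\]
If $g$ is fixed, then also $\Psi(\dd)\sim\kappa_g\sigma^g$.
\end{cor}
\noindent Since $\sigma^2\ge2D$, the hypothesis holds whenever $\max_i d_i=o(\sqrt D)$.

Let us explain the method. The Itzykson--Zuber formula writes $\Psi/A$ and $\Phi_g/B$ as averages of one function of primitive tuples, taken with respect to two explicit probability measures. We show that this function is $1+O(g^{-2})$, and that the two measures are within $O(g^{3/2}D^{-1/2})$ of each other in total variation. The product of these two bounds is $O((gD)^{-1/2})$.

\begin{remark}
For Weil--Petersson volumes, the fixed-genus asymptotics is due to Manin and Zograf \cite{MZ}, and Hide and Thomas \cite{HT} extended it to surfaces with boundary. A large genus expansion that is uniform in the number of cusps was found by Wang et al.\ \cite{Wang}. The idea of reducing to primitive intersection numbers along the string flow goes back to \cite{IZ} and is used in \cite{MZ,Wang}. Our proof of Lemma~\ref{lem1} reads the DVV relation as a random walk, following \cite{A,GNYZ,GYZ}.
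\end{remark}

\begin{remark}
The identity \eqref{tree} is a way of solving the Liu--Xu form of the KdV recursion for $n$-point functions; a solution as a sum over binary trees is in \cite{LX07}. The random forests $\Pi_t$ are those of Pitman \cite{P}, and $\nabla$ is the closure of the parameter space that Aldous and Pitman \cite{AP} found for the entrance boundary of the additive coalescent. We use no result of that theory.
\end{remark}

\begin{remark}
By \eqref{tree}, the function $\varphi_g$ determines all intersection numbers of genus $g$. So any formula valid in bounded genus for all $\dd$ has to carry this much information. We have not determined the right endpoint of $\varphi_g(\nabla)$; it is natural to ask whether it equals $\kappa_g$.
\end{remark}

Sections \ref{s2}, \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, respectively. The identity \eqref{tree} and two lemmas are proved in Appendix~\ref{app}.

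\section{Exact formulae and proof of Theorem~\ref{thm1}}\label{s2}

\noindent{\it Notations.}

1. Put $N=3g-3$. If $|\kk|=N$, then $\ee(\kk):=(k_i+1)_{i\in S}$ is a primitive tuple of genus $g$, and $2g-1\le X\le5g-5$. Define
\begin{gather*}
w(\kk):=\frac{\langle\tau_{\ee(\kk)}\rangle}{(X-2)!}
=\frac{3^X(X-1)\,C(\ee(\kk))}{4^g\prod_{i\in S}(2k_i+3)!!},\\
r(\kk):=\frac{w(\kk)}{\omega(\kk)},\qquad
w_0(\kk):=\prod_{i\in S}\frac3{(2k_i+3)!!}.
\end{gather*}

2. We number the marked points so that $d_i\ge2$ exactly for $i\le m$. Both $a_\kk$ and $b_\kk$ vanish unless $S\subset\{1,\dots,m\}$, so in all estimates we regard $\kk$ as an element of $\ZZ_{\ge0}^m$. For $i\le m$ put $y_i=d_i-1$. Then
\begin{equation}\label{xy}
\sum y_i=D,\qquad x_i^2-y_i^2=y_i,\qquad 1\le y_i\le x_i\le y_i+\tfrac12 .
\end{equation}

3. Put
\[
G(u):=\sum_{i=1}^m\frac{u^2x_i^2}{1+ux_i},
\]
and let $\ve>0$ be the solution of $G(\ve)=g$. By \eqref{xy},
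\begin{equation}\label{Glow}
G(u)\ge\frac{Du^2}{1+u}.
\end{equation}
Since $g/D\le2/3$, this gives first $\ve<3$ and then
\begin{equation}\label{eps}
\ve\le2\sqrt{g/D}.
\end{equation}

4. For $f\in\{w,\omega,w_0\}$, let $\EE_f$ denote expectation with respect to the probability measure on pairs $(\kk,u)$, with $|\kk|=N$ and $u>0$, that is proportional to $f(\kk)\,b_\kk(u)\,du$. Put $\rho:=a_\kk(u)/b_\kk(u)\geq0$.

\smallskip

There are finitely many primitive tuples in each genus. Hence, by Theorem~A and positivity, $C(\ee(\kk))$ and $r(\kk)$ lie between two positive absolute constants. It follows that $w$ and $\omega$ lie between two absolute multiples of $g(9/4)^gw_0$, and so
\begin{equation}\label{compare}
\EE_w[F]=O(\EE_{w_0}[F]),\qquad \EE_\omega[F]=O(\EE_{w_0}[F])\qquad\text{for every }F\ge0 .
\end{equation}

\begin{prop}\label{prop1}
We have
\begin{equation}\label{exact}
\Psi(\dd)=\sum_{|\kk|=N}w(\kk)\int_0^\infty a_\kk(u)\,du,\qquad
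\Phi_g(x)=\sum_{|\kk|=N}w(\kk)\int_0^\infty b_\kk(u)\,du .
\end{equation}
The second formula holds for every nonzero $x\in\RR_{\ge0}^n$.
\end{prop}

\begin{proof}
Let $\mathcal F_g=\sum_{n,\dd}\langle\tau_\dd\rangle\,t_{d_1}\cdots t_{d_n}/n!$ be the genus $g$ free energy. Put $I_k=\sum_{j\ge0}t_{k+j}v^j/j!$, where $v$ is the power series solving $v=I_0$. The Itzykson--Zuber formula \cite{IZ} (see \cite{ZZ} for a derivation from the Virasoro constraints) states that $\mathcal F_1=-\frac1{24}\log(1-I_1)$ and that, for $g\ge2$,
\[
\mathcal F_g=\sum_{\ell\ge1}\frac1{\ell!}
\sum_{\substack{e_1,\dots,e_\ell\ge2\\ |\ee|=N+\ell}}
\langle\tau_\ee\rangle\,\frac{I_{e_1}\cdots I_{e_\ell}}{(1-I_1)^{2g-2+\ell}}.
\]
Substitute $t_d=\sum_{i=1}^n\xi_ix_i^d$, where $\xi_i^2=0$. The coefficient of $\xi_1\cdots\xi_n$ in $\mathcal F_g$ is the left-hand side $F_{g,n}(x)$ of \eqref{tree}. With $f(z)=\sum_i\xi_ie^{x_iz}$ we have $v=f(v)$ and $I_k=f^{(k)}(v)$. We apply Lagrange's formula
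\[
\frac{H(v)}{1-f'(v)}=\sum_{j\ge0}\frac1{j!}\,\p_z^j\bigl(H(z)f(z)^j\bigr)\Big|_{z=0}
\]
to $H=f^{(e_1)}\cdots f^{(e_\ell)}(1-f')^{1-X}$, where $X=2g-2+\ell$. Let $S$ be the set of indices $i$ for which $\xi_i$ is taken from one of the factors $f^{(e_j)}$, and let $R$ be the set of those for which it is taken from $(1-f')^{1-X}$. Then $j=n-\ell-|R|$, and the exponentials multiply to $e^{sz}$. We obtain
\begin{equation}\label{npoint}
F_{g,n}(x)=\sum_{|\kk|=N}w(\kk)\prod_{i\in S}x_i^{k_i+1}
\sum_{R\cap S=\emptyset}(X-2+|R|)!\;s^{n-\ell-|R|}\prod_{i\in R}x_i .
\end{equation}
Divide by $s^{2g-3+n}$ and use \eqref{tree} and $j!\,s^{-j-1}=\int_0^\infty u^je^{-su}du$. This gives the second formula.

For the first formula, take the coefficient of $\prod x_i^{d_i}/d_i!$ in \eqref{npoint}. The monomial $\prod_S x_i^{k_i+1}\prod_Rx_i\cdot s^{n-\ell-|R|}$ contributes
\[
(n-\ell-|R|)!\,\prod_{i\in S}d_i(d_i-1)\cdots(d_i-k_i)\prod_{i\in R}d_i .
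\]
It remains to insert
\[
\frac{(X-2+|R|)!\,(n-\ell-|R|)!}{(2g-3+n)!}=\int_0^1u^{X-2+|R|}(1-u)^{n-\ell-|R|}\,du
\]
and to sum over $R$.
\end{proof}

The next two lemmas are proved in Appendix~\ref{app}. The first one carries Theorem~A one order further. For fixed $n$ it is contained in the expansions of \cite{EGGGL,GYZ}; what we need is uniformity in $n$.

\begin{lemma}\label{lem1}
For primitive $\dd$ of genus $g$, with $X=2g-2+n$,
\[
\pi\,C(\dd)=1-\frac{17}{18X}-\frac{5p_2(\dd)}{18X^2}+O(g^{-2}).
\]
Equivalently, $r(\kk)=1+O(g^{-2})$.
\end{lemma}

\begin{lemma}\label{lem2}
We have
\[
\EE_{w_0}[u]\le6\ve,\qquad \EE_{w_0}[uG(u)]\le30g\ve,\qquad
\EE_{w_0}\Bigl[\sum_{i\in S}\frac{k_i^2-1}{2x_i}\Bigr]\le68g\ve .
\]
If $\ve<1/6$, then also $\EE_{w_0}[e^{6gu}]\le(1-6\ve)^{-6g}$.
\end{lemma}

We can now compare the two formulae in \eqref{exact}. It is here that the choice $x_i=\sqrt{d_i(d_i-1)}$ matters.

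\begin{lemma}\label{lem3}
If $g\ve\le1/6$, then $\EE_f|\rho-1|=O(g\ve)$ for $f\in\{w,\omega,w_0\}$.
\end{lemma}

\begin{proof}
We claim that for all $\kk$ and all $u>0$,
\begin{equation}\label{rho}
1-2u-\frac32uG(u)-\sum_{i\in S}\frac{k_i^2-1}{2x_i}\;\le\;\rho\;\le\;e^{2Nu}.
\end{equation}
For $u\ge1$ we have $\rho=0$, and \eqref{rho} is clear. For $u<1$ write $\rho=\rho_1\rho_2\rho_3$, where
\begin{gather*}
\rho_1=(1-u)^{p_0}e^{su}\prod_{i=1}^m\frac{1+uy_i}{1+ux_i},\qquad
\rho_2=\prod_{i\in S}\frac{1+ux_i}{1+uy_i},\\
\rho_3=\prod_{i\in S}\prod_{j=1}^{k_i-1}\frac{\max\{y_i-j,0\}}{x_i}.
\end{gather*}
By \eqref{xy} we have $1\le\rho_2\le e^{Nu/2}$. Each factor of $\rho_3$ lies in $[0,1]$ and is at least $1-(j+\frac12)/x_i$, so
\[
1-\sum_{i\in S}\frac{k_i^2-1}{2x_i}\le\rho_3\le1 .
\]
Next, since $x_i^2-y_i^2=y_i$,
\[
u(x_i-y_i)+\log\frac{1+uy_i}{1+ux_i}=\int_{y_i}^{x_i}\frac{u^2t\,dt}{1+ut}
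=\frac{u^2y_i}2-\int_{y_i}^{x_i}\frac{u^3t^2\,dt}{1+ut}.
\]
Put $\delta(u)=-\log(1-u)-u-u^2/2\ge0$. Summing over $i$ and using $p_0=D-N$, we find that the terms $Du$ and $Du^2/2$ cancel:
\[
\log\rho_1=N\Bigl(u+\frac{u^2}2\Bigr)-p_0\,\delta(u)-\sum_{i=1}^m\int_{y_i}^{x_i}\frac{u^3t^2\,dt}{1+ut}.
\]
Hence $\rho_1\le e^{3Nu/2}$, which proves the upper bound in \eqref{rho}.

The lower bound is trivial for $u>1/2$. For $u\le1/2$ we have $p_0\delta(u)\le\frac23Du^3\le uG(u)$ by \eqref{Glow}. The sum of the integrals is at most $\frac12uG(u)$, because the integrand increases with $t$ and $x_i-y_i\le\frac12$. Thus $\rho_1\ge1-\frac32uG(u)$, and \eqref{rho} follows.

Since $6\ve\le1/2$, Lemma~\ref{lem2} gives $\EE_{w_0}[e^{2Nu}]\le e^{72g\ve}=1+O(g\ve)$. The other three bounds of that lemma control the left-hand side of \eqref{rho}. This proves the case $f=w_0$, and the other two cases follow from \eqref{compare}.
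\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Write $\EE=\EE_\omega$. Proposition~\ref{prop1} says that
\[
\frac{\Phi_g(x)}{B(\dd)}=\EE[r],\qquad \frac{\Psi(\dd)}{A(\dd)}=\frac{\EE[\rho\,r]}{\EE[\rho]}.
\]
By Lemma~\ref{lem1} the first quotient is $1+O(g^{-2})$, and
\[
\frac{\Psi(\dd)}{A(\dd)}-\frac{\Phi_g(x)}{B(\dd)}
=\EE\Bigl[(r-1)\Bigl(\frac{\rho}{\EE[\rho]}-1\Bigr)\Bigr]
=O\Bigl(g^{-2}\,\EE\Bigl|\frac{\rho}{\EE[\rho]}-1\Bigr|\Bigr).
\]
The last expectation is at most $2$. It is also at most $|1-\EE[\rho]|+\EE|\rho-1|\le2\,\EE|\rho-1|$. By Lemma~\ref{lem3} it is therefore $O(\min\{1,g\ve\})$ in all cases. Since $\EE[r]$ is bounded below by a positive absolute constant, \eqref{main} follows from \eqref{eps}.

For the last assertion take $g=2$ and $\dd=(0^{D-3},2^D)$. In genus $2$ the value $r(\kk)=r_\ell$ depends only on $\ell\in\{1,2,3\}$. From $C(2,2,2)=175/648$ and $C(2,3)=1015/3888$ we get
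\[
r_3=\frac{25\pi}{72}\ne\frac{406\pi}{1161}=r_2 .
\]
Only $\ell=3$ contributes to $A$, so $\Psi/A=r_3$. The substitution $u=v/\sqrt{2D}$ shows that the terms of $B$ with a given $\ell$ have sum asymptotic to $c_\ell D^{(\ell-1)/2}$, with $c_\ell>0$. Hence
\[
\frac{\Phi_2(x)}{B(\dd)}-\frac{\Psi(\dd)}{A(\dd)}\sim(r_2-r_3)\,\frac{c_2}{c_3}\,D^{-1/2}.\qedhere
\]
\end{proof}

\section{Many marked points and proof of Theorem~\ref{thm2}}\label{s3}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $144g^3\le D$, then \eqref{eps} gives $g\ve\le2g^{3/2}D^{-1/2}\le1/6$. By Proposition~\ref{prop1} we have $\Psi(\dd)/\Phi_g(x)=\EE_w[\rho]$, so \eqref{inner} follows from Lemma~\ref{lem3}.

We turn to \eqref{threshold}. Let $\dd=(0^{D-N},2^D)$ and $g^3/D\to\lambda$. Then $g\to\infty$ and $g^2/D\to0$. By the duplication formula, \eqref{kappa} can be written as
\begin{equation}\label{kappa2}
\kappa_g=\frac{\langle\tau_2^N\rangle}{N!\,(5g-7)!}\,J,\qquad J:=\int_0^\infty u^{5g-7}e^{-u^2/2}\,du .
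\end{equation}
Only those $\kk$ with entries in $\{0,1\}$ contribute to the first formula in \eqref{exact}. Hence
\begin{align}
\Psi(\dd)&=\frac{\langle\tau_2^N\rangle}{(5g-7)!}\binom DN2^N\int_0^1u^{5g-7}(1-u^2)^{D-N}du\notag\\
&=\kappa_g\,2^{g/2}\,\frac{\Gamma(D+1)}{\Gamma(D+1-g/2)}\;\sim\;\kappa_g\,(2D)^{g/2}.\label{Psi2}
\end{align}

Put $\eta=D^{-1/2}$, so that $\Phi_g(x)=(2D)^{g/2}\Phi_g(\eta,\dots,\eta)$, with $D$ arguments. Write $\Phi_g(\eta,\dots,\eta)=\sum_{j\ge0}\Theta_j$, where $\Theta_j$ collects the terms of \eqref{exact} with $\ell=N-j$. Fix $j$. The sum of $w_0(\kk)$ over all $\kk$ with a given support of size $\ell$ is
\[
5^{-\ell}\,[z^j]\Bigl(1+\frac z7+\frac{z^2}{63}+\cdots\Bigr)^{\ell}\sim5^{-\ell}\,\frac{(N/7)^j}{j!}.
\]
Also $\binom D{N-j}\eta^{2N-j}\sim(N\eta)^j/N!$. By Theorem~A and \eqref{kappa2} we get
\[
\frac{\Theta_j}{\kappa_g}\sim\frac1{j!}\Bigl(\frac{5N^2\eta}7\Bigr)^j\frac{J_j}J,\qquad
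J_j:=\int_0^\infty u^{5g-7-j}(1+u\eta)^{D-N+j}e^{-u\eta D}du .
\]
For $|u-\sqrt{5g}|\le g^{1/4}$ we have, uniformly,
\begin{align*}
\log\bigl((1+u\eta)^{D-N+j}e^{-u\eta D}\bigr)&=-\frac{u^2}2+\frac{\eta u^3}3-N\eta u+o(1)\\
&=-\frac{u^2}2-\frac43\sqrt{5\lambda}+o(1).
\end{align*}
The integrands of $J$ and $J_j$ are log-concave, so the remaining values of $u$ are negligible. Therefore $J_j/J\sim(5g)^{-j/2}e^{-\frac43\sqrt{5\lambda}}$, and
\begin{equation}\label{Theta}
\frac{\Theta_j}{\kappa_g}\longrightarrow\frac1{j!}\Bigl(\frac97\sqrt{5\lambda}\Bigr)^je^{-\frac43\sqrt{5\lambda}} .
\end{equation}

Finally, $N-\ell\le\sum_{i\in S}(k_i^2-1)$, and $x_i=\sqrt2$ for $i\le m$. So Lemma~\ref{lem2}, \eqref{compare} and \eqref{eps} show that $\sum_jj\Theta_j/\sum_j\Theta_j=\EE_w[N-\ell]$ stays bounded. Thus the terms with $j>j_0$ make up an arbitrarily small proportion of $\sum_j\Theta_j$ when $j_0$ is large, and we may sum \eqref{Theta} over $j$. Since $\frac97-\frac43=-\frac1{21}$, we obtain
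\[
\Phi_g(x)\sim\kappa_g\,(2D)^{g/2}\,e^{-\sqrt{5\lambda}/21}.
\]
Together with \eqref{Psi2}, this proves \eqref{threshold}.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{s4}

\begin{proof}[Proof of Theorem~\ref{thm3}]
For $\theta\in\nabla$ and $u\ge0$ put
\begin{gather*}
W_\theta(u):=e^{-u^2/2}\prod_i(1+u\theta_i)\,e^{-u\theta_i+u^2\theta_i^2/2},\\
\Sigma_{a,b}:=\sum_i\frac{\theta_i^a}{(1+u\theta_i)^b}\quad(a\ge3,\ b\ge1),\qquad
\Sigma_{2,1}:=1-u\,\Sigma_{3,1}.
\end{gather*}
For fixed $u$ these are continuous functions of $\theta$, because $\theta_i\le i^{-1/2}$ and only third and higher powers of $\theta_i$ occur in the expansions of the summands and of the logarithms of the factors. For $e_1,\dots,e_\ell\ge2$ put
\[
M_\ee(\theta,u):=\sum_\Pi\prod_{L\in\Pi}(-1)^{|L|-1}(|L|-1)!\;\Sigma_{\sum_{j\in L}e_j,\,|L|},
\]
where $\Pi$ runs over the set partitions of $\{1,\dots,\ell\}$. Define
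\begin{equation}\label{varphi}
\varphi_g(\theta):=\sum_{\ell\geq1}\frac1{\ell!}\sum_{\substack{e_1,\dots,e_\ell\ge2\\|\ee|=N+\ell}}
\frac{\langle\tau_\ee\rangle}{(2g-4+\ell)!}\int_0^\infty u^{2g-4+\ell}\,W_\theta(u)\,M_\ee(\theta,u)\,du .
\end{equation}

Let $\theta\in\nabla_0$. Then $W_\theta(u)=\prod_i(1+u\theta_i)e^{-u\theta_i}$ and $\Sigma_{2,1}=\sum_i\theta_i^2/(1+u\theta_i)$. By M\"obius inversion on set partitions,
\[
M_\ee(\theta,u)=\sum_{i_1,\dots,i_\ell\text{ distinct}}\ \prod_{j=1}^\ell\frac{\theta_{i_j}^{e_j}}{1+u\theta_{i_j}}\in[0,1].
\]
So $\varphi_g(\theta)=\Phi_g(\theta)$ by Proposition~\ref{prop1}. The function $(t-\log(1+t))/t^2=\int_0^1z\,dz/(1+tz)$ is decreasing, whence
\begin{equation}\label{Wbound}
W_\theta(u)\le(1+u)e^{-u}.
\end{equation}
By density, the bounds on $M_\ee$ and $W_\theta$ hold on all of $\nabla$. Dominated convergence now shows that $\varphi_g$ is continuous. At $\theta=0$ only $\ee=(2^N)$ survives in \eqref{varphi}, and $\varphi_g(0)=\kappa_g$ by \eqref{kappa2}.

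Next we find the minimum of $\varphi_g$. Apply the computation leading to \eqref{npoint} to $\p_{t_0}\mathcal F_1=I_2/(24(1-I_1)^2)$. With the string equation it gives
\[
s\,F_{1,n}(x)=\frac1{24}\sum_ix_i^2\sum_{R\not\ni i}|R|!\;s^{n-1-|R|}\prod_{j\in R}x_j .
\]
For $\theta\in\nabla_0$, we deduce from this, \eqref{tree} and \eqref{Wbound} that
\begin{align*}
24\,\EE[Y_\theta]&=\int_0^\infty W_\theta\,\Sigma_{2,1}\,du=-\int_0^\infty\frac{W_\theta'(u)}u\,du
=\int_0^\infty\frac{1-W_\theta(u)}{u^2}\,du\\
&\ge\int_0^\infty\frac{1-(1+u)e^{-u}}{u^2}\,du=1 .
\end{align*}
Jensen's inequality gives $\varphi_g\ge1/(24^gg!)$ on $\nabla_0$, and hence on $\nabla$. Equality holds at $(1,0,0,\dots)$, where $Y_\theta=1/24$.

The equivalence $\Psi(\dd)\sim\sigma^g\varphi_g(\theta(\dd))$ follows from Theorem~\ref{thm2} and homogeneity. By compactness, every limit point of $\Psi(\dd)/\sigma^g$ lies in $\varphi_g(\nabla)$. Conversely, let $\theta\in\nabla_0$. Take $d_i=\lfloor t\theta_i\rfloor$ for $\theta_i>0$, and add the number of zeros required by the dimension. Then $\theta(\dd)\to\theta$ and $D\to\infty$ as $t\to\infty$. The set of limit points is closed, so it equals $\varphi_g(\nabla)$. This is an interval because $\nabla$ is convex.
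\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The hypothesis implies $\theta(\dd)\to0$. It also implies $D\to\infty$, since $\sigma^2\le D\max_id_i^2$. The constant in front of $A(\dd)$ is the value $r_*$ of $r(\kk)$ when $\ee(\kk)=(2^N)$. By passing to subsequences, we may assume that $g\to\infty$ or that $g$ is fixed.

In the first case $\Psi\sim A$ by Theorem~\ref{thm1}, and $r_*\to1$ by Lemma~\ref{lem1}. In the second case Theorem~\ref{thm3} gives $\Psi\sim\Phi_g(x)\sim\kappa_g\sigma^g$. The continuity argument above applies equally with $\omega$ in place of $w$, and gives $B(\dd)\sim\kappa_g\sigma^g/r_*$. Hence $\Psi\sim r_*A$ by \eqref{main}.
\end{proof}

\appendix
\section{Proofs of the identity~\eqref{tree} and Lemmas~\ref{lem1}, \ref{lem2}}\label{app}

\begin{proof}[Proof of the identity~\eqref{tree}]
By the string equation we may assume that all $x_i$ are positive, so that $n=m$. Put
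\[
U(x;z):=\sum_{g\ge0}z^{2g}\sum_\dd\langle\tau_0^2\tau_\dd\rangle_g\,x_1^{d_1}\cdots x_m^{d_m},
\]
where the subscript indicates the genus. For $g\ge1$ the coefficient of $z^{2g}$ is $s^2F_{g,m}(x)$. The series $\mathcal U=\p_{t_0}^2\sum_g\mathcal F_g$ satisfies the KdV equation $\p_{t_1}\mathcal U=\mathcal U\,\p_{t_0}\mathcal U+\frac1{12}\p_{t_0}^3\mathcal U$. We take Taylor coefficients and use the string and dilaton equations, together with $\langle\tau_0^3\rangle_0=1$. As in \cite{LX07}, this gives
\begin{equation}\label{KdV}
\Bigl(m-1+z\p_z-\frac{z^2s^3}{12}\Bigr)U(x;z)=\frac s2\sum_{I,J}U(x_I;z)\,U(x_J;z).
\end{equation}
Here $(I,J)$ runs over the ordered partitions of $\{1,\dots,m\}$ into two nonempty sets. Equation \eqref{KdV} and the value $U(x_1;0)=1$ determine $U$. So it suffices to check that
\[
V(x;z):=s^{m-1}\,\EE\bigl[\exp(z^2Q)\bigr],\qquad Q:=s^2Y_x,
\]
satisfies \eqref{KdV}. For $m=1$ this is clear, since $V=e^{z^2x_1^3/24}$.

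Let $m\ge2$. Then $V$ is the sum over trees $T$, with weights $\mu(T)=s\prod_ix_i^{\deg_T(i)-1}$, of the integral of $e^{z^2Q}$ over the labels. Let $t$ be the largest label. Deleting its edge leaves two trees $T_I$ and $T_J$. Rescale their $m-2$ labels by $1/t$, and let $Q_I$ and $Q_J$ be the resulting values of $Q$. Then
\[
Q=(1-t^2)\frac{s^3}{24}+t^2(Q_I+Q_J).
\]
The sum of $\mu(T)$ over all ways of joining $T_I$ and $T_J$ by an edge is $s\,\mu(T_I)\mu(T_J)$. Hence
\[
V(x;z)=\frac s2\sum_{I,J}\int_0^1t^{m-2}\,e^{z^2(1-t^2)s^3/24}\,V(x_I;tz)\,V(x_J;tz)\,dt .
\]
Multiply by $z^{m-1}e^{-z^2s^3/24}$, take $tz$ as the variable of integration, and differentiate in $z$. The result is \eqref{KdV}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem1}]
For any tuple $\cc$ of genus $g'$ and length $n'$, put $X(\cc)=\frac13\sum(2c_i+1)=2g'-2+n'$. For primitive $\dd$ put
\[
h(\dd):=1-\frac{17}{18X}-\frac{5p_2}{18X^2},\qquad \Delta(\dd):=\pi C(\dd)-h(\dd),
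\]
where $X=X(\dd)$. Note that $p_2\le n\le X$ and $2g-1\le X\le5g$. By Theorem~A, $\Delta=O(1)$. The formula $\langle\tau_{3g-2}\rangle=1/(24^gg!)$ and Stirling's formula give $\pi C(3g-2)=1-\frac{17}{36g}+O(g^{-2})$. So the lemma holds for $n=1$.

Let $n\ge2$ and $g\ge4$, and let $d_1$ be the smallest entry of $\dd$. In the normalization \eqref{defC}, the DVV relation reads (see \cite[Section~1]{GYZ})
\begin{align}
C(\dd)={}&\sum_{j=2}^n\frac{2d_j+1}{3(X-1)}\,C(d_2,\dots,d_j+d_1-1,\dots,d_n)\notag\\
&+\frac2{3(X-1)}\sum_{a+b=d_1-2}C(a,b,d_2,\dots,d_n)+\mathcal Q,\label{DVV}\\
\mathcal Q={}&\sum_{a+b=d_1-2}\ \sum_{I\sqcup J=\{2,\dots,n\}}
\frac{(X(a,\dd_I)-1)!\,(X(b,\dd_J)-1)!}{6\,(X-1)!}\,C(a,\dd_I)\,C(b,\dd_J).\notag
\end{align}
Here $a,b\ge0$, and terms in which a genus is not an integer are omitted. The coefficients of the linear terms in \eqref{DVV} add up to $1$. The dilaton equation is $C(1,\cc)=C(\cc)$, and the string equation is
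\begin{equation}\label{string}
C(0,\cc)=\sum_{j:\,c_j\ge1}\frac{2c_j+1}{3(X(0,\cc)-1)}\,C(c_1,\dots,c_j-1,\dots).
\end{equation}
The coefficients in \eqref{string} add up to $1+\frac{3-p_0(0,\cc)}{3(X(0,\cc)-1)}$.

\smallskip
\emph{Step 1: the quadratic term.} The genus $g_1$ of $(a,\dd_I)$ satisfies
\[
3g_1-2=a+\sum_{i\in I}(d_i-1).
\]
So $1\le g_1\le g-1$, and the pair $(g_1,I)$ determines the term of $\mathcal Q$. By Theorem~A and \eqref{string}, we have $C(a,\dd_I)=1/\pi+O(1/g_1)$ and $C(b,\dd_J)=1/\pi+O(1/(g-g_1))$. The coefficient of the term is
\[
\frac1{6(X-1)(X-2)}\binom{X-3}{2g_1-2+|I|}^{-1}.
\]
As in \cite{GYZ}, we use $\binom{X-3}{2g_1-2+|I|}\ge\binom{2g-4}{2g_1-2}\binom{n-1}{|I|}$. It shows that the terms with $2\le g_1\le g-2$ have sum
\[
O\Bigl(\frac n{X^2}\sum_{g_1=2}^{g-2}\binom{2g-4}{2g_1-2}^{-1}\Bigr)=O(X^{-3}).
\]
If $g_1=1$, then $(a,\dd_I)$ is $(1)$ or $(0,2)$, and $C(1)=1/6$, $C(0,2)=5/18$. The first case occurs once if $d_1\ge3$, and does not occur if $d_1=2$. The second occurs $p_2-1$ times if $d_1=2$, and does not occur if $d_1\ge3$. The case $g_1=g-1$ is symmetric. Therefore
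\begin{equation}\label{Q}
\pi\mathcal Q=O(X^{-3})+\begin{cases}\dfrac1{18X^2},&d_1\ge3,\\[2mm]\dfrac{5p_2}{54X^3},&d_1=2.\end{cases}
\end{equation}

\emph{Step 2: the linear terms.} All tuples in the linear terms are primitive, except for the at most four with $\min\{a,b\}\le1$. In each of these we delete the ones, apply \eqref{string} if a zero is present, and repeat. No new zero is ever created. We obtain a positive combination of values $C(\cc)$, where $\cc$ is primitive of genus $g-1$ and length at most $n+1$, and
\[
X-O(1)\le X(\cc)\le X-1,\qquad p_2(\cc)=p_2+O(1).
\]
The total weight of this combination is $1$, $1+\frac2{3X}+O(X^{-2})$ or $1+\frac1X+O(X^{-2})$, according as $(a,b)$ contains no zero, one zero or two zeros. Rescale each combination so that its total weight is $1$. The linear terms of \eqref{DVV} then define transition probabilities $\sP(\dd,\cc)$ on primitive tuples. We write $\sP F(\dd)=\sum_\cc\sP(\dd,\cc)F(\cc)$.

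If $d_1\ge3$, exactly two pairs $(a,b)$ contain a zero, and each contains just one. If $d_1=2$, the only pair is $(0,0)$. By Theorem~A, the part of $\pi C(\dd)$ discarded in the rescaling is $\frac8{9X^2}+O(X^{-3})$ in the first case and $\frac2{3X^2}+O(X^{-3})$ in the second. Combining this with \eqref{Q} gives
\begin{equation}\label{source}
\pi C(\dd)-\pi\,\sP C(\dd)=O(X^{-3})+\begin{cases}\dfrac{17}{18X^2},&d_1\ge3,\\[2mm]
\dfrac2{3X^2}+\dfrac{5p_2}{54X^3},&d_1=2.\end{cases}
\end{equation}

\emph{Step 3: the function $h$ satisfies the same relation.} The transitions that come from pairs with $\min\{a,b\}\le2$ have total probability $O(1/X)$ and change $h$ by $O(X^{-2})$. So they contribute $O(X^{-3})$ to $h-\sP h$. Every other transition lowers $X$ by exactly $1$.

If $d_1\ge3$, then $p_2=0$ before and after such a transition, and $h-\sP h=\frac{17}{18X^2}+O(X^{-3})$. If $d_1=2$, such a transition lowers $p_2$ by $1$, or by $2$ when $d_j=2$. The latter has probability $\frac{5p_2}{3X}+O(1/X)$. Hence
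\[
h-\sP h=\frac{17}{18X^2}+\frac5{18}\Bigl(\frac{2p_2}{X^3}-\frac1{X^2}-\frac{5p_2}{3X^3}\Bigr)+O(X^{-3}),
\]
which equals the right-hand side of \eqref{source}. In both cases we conclude that
\begin{equation}\label{harmonic}
\Delta(\dd)-\sP\Delta(\dd)=O(X^{-3}).
\end{equation}

\emph{Step 4: the random walk.} We may assume $g\ge8$. Run the Markov chain $\sP$ from $\dd$, and stop it as soon as the length is $1$ or the genus is at most $g/2$. Each step lowers $X$ by at least $1$, and $X\ge g$ until the chain stops. By \eqref{harmonic},
\[
\Delta(\dd)=\EE\bigl[\Delta(\text{final state})\bigr]+O\Bigl(\sum_{X\ge g}X^{-3}\Bigr),
\]
and the last term is $O(g^{-2})$. If the final genus exceeds $g/2$, then the final state has length $1$, and $\Delta=O(g^{-2})$ there. Since $\Delta$ is bounded, it remains to show that the final genus is at most $g/2$ with probability $O(g^{-2})$.

From a state of length $n\ge2$ the genus drops by $1$ with probability
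\[
\alpha=\frac{2(d_1-1)}{3(X-1)}\le\frac1n,
\]
because $3X\ge n(2d_1+1)$. The length then becomes at most $n+1$. Otherwise the genus is unchanged and the length becomes $n-1$. Put $\chi(1)=1$ and $\chi(n)=n+1$ for $n\ge2$. For $n\ge2$ and $\alpha\le1/n$ one checks that
\[
(1-\alpha)\,\chi(n-1)+\tfrac65\,\alpha\,\chi(n+1)\le\chi(n).
\]
Thus $\chi(\text{length})\cdot(6/5)^{\text{total loss of genus}}$ is a supermartingale. Its initial value is at most $3g$, so the probability in question is at most $3g\,(5/6)^{g/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
The definitions of $b_\kk$ and $w_0(\kk)$ make sense for every $\kk\in\ZZ_{\ge0}^m$, with $X=2g-2+\ell$. Put $\beta_\kk=w_0(\kk)\,b_\kk$. For $M\in\{N-1,N\}$ let
\[
Z_M:=\sum_{|\kk|=M}\int_0^\infty\beta_\kk(u)\,du,
\]
and let $\EE_M$ be the expectation for the density $\beta_\kk(u)/Z_M$. Thus $\EE_N=\EE_{w_0}$. In both cases $3\le2g-1\le X\le5g-5$. Put
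\[
H_\kk(u):=\sum_{i\in S}ux_i+\sum_{i\notin S}\frac{u^2x_i^2}{1+ux_i}\ \ge\ G(u).
\]
Then $u\beta_\kk'=(X-2-H_\kk)\beta_\kk$, and integration by parts gives
\begin{equation}\label{ibp}
\int_0^\infty u^jH_\kk\,\beta_\kk\,du=(X-1+j)\int_0^\infty u^j\beta_\kk\,du\qquad(j\ge-1).
\end{equation}
In particular $\EE_M[u^jG(u)]\le(5g+j)\,\EE_M[u^j]$ for $j\ge0$. Since $G(u)/u$ is increasing, we have $u\le\ve(1+G(u)/g)$ for all $u>0$. Hence
\begin{equation}\label{mom}
\EE_M[u^{j+1}]\le\frac\ve g\,(6g+j)\,\EE_M[u^j]\qquad(j\ge0).
\end{equation}
This gives $\EE_M[u]\le6\ve$. Then \eqref{ibp} with $j=1$ gives $\EE_M[uG(u)]\le5g\cdot6\ve$. Iterating \eqref{mom} and summing the binomial series gives the bound for $\EE_N[e^{6gu}]$.

It remains to prove the third inequality. Let $\kk^{+i}$ be obtained from $\kk$ by adding $1$ to $k_i$. Then
\[
\frac{\beta_{\kk^{+i}}}{\beta_\kk}=\frac{x_i}{2k_i+5}\quad(k_i\ge1),\qquad
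\frac{\beta_{\kk^{+i}}}{\beta_\kk}=\frac{ux_i^2}{5(1+ux_i)}\quad(k_i=0).
\]
It follows that $\sum_i(k_i+1)\beta_{\kk^{+i}}\ge H_\kk\beta_\kk/(5u)$. Integrate, and sum over $|\kk|=N-1$. The left-hand side becomes $NZ_N$. By \eqref{ibp} with $j=-1$ and Jensen's inequality,
\[
NZ_N\ge\frac{2g-3}5\,Z_{N-1}\,\EE_{N-1}[u^{-1}]\ge\frac{2g-3}{30\,\ve}\,Z_{N-1}.
\]
As $N\le3(2g-3)$, we get $Z_{N-1}\le90\,\ve Z_N$. Only indices with $k_i\ge2$ contribute to the sum to be estimated. Lowering such an entry by $1$, we obtain
\begin{align*}
\EE_N\Bigl[\sum_{i\in S}\frac{k_i^2-1}{2x_i}\Bigr]
&=\frac{Z_{N-1}}{Z_N}\,\EE_{N-1}\Bigl[\sum_{i\in S}\frac{k_i(k_i+2)}{2(2k_i+5)}\Bigr]\\
&\le90\,\ve\cdot\frac{N-1}4\le68\,g\ve .\qedhere
\end{align*}
\end{proof}

\end{document}
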